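\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\leg}[2]{\left(\tfrac{#1}{#2}\right)}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\hol}{hol}
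\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\spn}{spn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Maass lifts and linear forms in logarithms]{Maass Lifts of Weight $3/2$ Modular Forms, Class Numbers, and Linear Forms in Logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rhoades and Waldherr lifted $\Theta^3$ to a harmonic Maass eigenform whose coefficients involve class numbers and regulators of real quadratic fields. We give an explicit Hecke equivariant lift of every Eisenstein series of weight $3/2$, of any level and character, and a class number formula for the lift of every ternary genus theta series. We also prove a converse. The lifts of a modular form of weight $3/2$ have coefficients that are linear forms in logarithms of algebraic numbers, up to finitely many arbitrary constants, if and only if the form is a sum of an Eisenstein series and unary theta functions.
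\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{sec:intro}

By the work of Zwegers \cite{Zw}, Ramanujan's mock theta functions are holomorphic parts of harmonic weak Maass forms $F$ of weight $1/2$ whose shadows $\xi_{1/2}F$ are unary theta functions. Bruinier and Funke \cite{BF} showed that every modular form $g=\sum_{n\ge0}b(n)q^n$ of weight $3/2$ is a shadow. We call a harmonic weak Maass form $F$ with $\xi_{1/2}F=g$ a \emph{lift} of $g$ (see Section \ref{sec:poincare} for the definitions). With $q:=e(\tau):=e^{2\pi i\tau}$ and $y:=\operatorname{Im}\tau$, it has an expansion
\begin{equation}\label{eq:expansion}
F(\tau)=\sum_{n\gg-\infty}c^+(n)q^n+2\ol{b(0)}\,y^{\frac12}-\sum_{n\ge1}\frac{\ol{b(n)}}{2\sqrt{\pi n}}\,\Gamma\left(\tfrac12;4\pi ny\right)q^{-n}.
\end{equation}
The first sum is a mock modular form, and the existence theorem says nothing about its coefficients.

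Let $\Theta(\tau):=\sum_{n\in\Z}q^{n^2}$. Rhoades and Waldherr \cite{RW} found a lift of $\Theta^3$ with two special properties. It is a Hecke eigenform, and its coefficients $c^+(n)$ are essentially class numbers times regulators of real quadratic fields. They also predicted coefficients of the same shape for the lifts of other nonunary theta functions. Later Bhand, Shankhadhar and Singh \cite{BSS} lifted Eisenstein series attached to the cusps $\infty$ and $0$, and recovered the lift of $\Theta^3$. Here we determine exactly which forms of weight $3/2$ have a lift with either property.

We first make the second property precise, in a generous way. Let $\Qb\subset\C$ be the field of algebraic numbers, and let $\cL$ be the $\Qb$-span of $1$ and all logarithms of nonzero algebraic numbers. We say that $F$ is of \emph{logarithmic type} if there are complex numbers $w_1,\dots,w_r$ with
$$
c^+(n)\in w_1\cL+\dots+w_r\cL\qquad\text{for all }n.
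$$
The $w_j$ are arbitrary, so they may involve $\pi$, Petersson norms or periods. The space $\cL$ contains $L(1,\chi)$ for every nonprincipal Dirichlet character $\chi$.

For $4\mid N$, the space of holomorphic modular forms of weight $3/2$ on $\Gamma_1(N)$ decomposes as
$$
\cM(N)=\cE(N)\oplus\cU(N)\oplus\cS(N).
$$
Here the Eisenstein space $\cE(N)$ is the orthogonal complement of the cusp forms, $\cU(N)$ consists of the linear combinations of unary theta functions $\sum_{m\equiv r\,(M)}mq^{tm^2}$ that lie in $\cM(N)$, and $\cS(N)$ is the space of cusp forms orthogonal to $\cU(N)$. Other congruence subgroups reduce to this case on rescaling $\tau$. For $g\in\cM(N)$ and $x\in\Q$ with denominator $\den(x)$, put
$$
a(x):=\lim_{y\to0^+}(2y)^{\frac32}g(x+iy),\qquad
Z(n,s):=\sum_{x\in\Q/\Z}\frac{a(x)e(-nx)}{\den(x)^s}\quad\left(\operatorname{Re}s>\tfrac12\right).
$$
This is the singular series of $g$. At positive $n$ it gives the coefficients of the Eisenstein part of $g$. At negative $n$ it gives those of a lift.

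\begin{theorem}\label{thm:lift}
Let $g\in\cE(N)$. Each $Z(n,s)$ continues analytically to $s=0$, and $g$ has a lift $F_g$ of level $N$, with polynomial growth at the cusps, whose holomorphic part is
$$
-\pi\sum_{n\ge0}\ol{Z(-n,0)}\,q^n .
$$
\begin{enumerate}
\item The lift $F_g$ is of logarithmic type. If $g$ has algebraic coefficients, then $\pi c^+(n)\in\cL$ for all $n\ge1$.
\item If $g$ has character $\omega$, then $F_g$ has character $\ol\omega$, and $F_g|T(p^2)=p^{-1}F_{g|T(p^2)}$ for all primes $p\nmid N$. In particular, Hecke eigenforms lift to Hecke eigenforms.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:euler} evaluates $Z(n,s)$ in terms of Dirichlet $L$-functions. For theta series the result is as follows. Let $Q(v)={}^tvAv$ be a positive definite integer-valued ternary quadratic form of level $N$, and put $D:=\det A$. Let $\Theta_Q:=\sum_{v\in\Z^3}q^{Q(v)}$, and let $\Theta_{\gen Q}\in\cE(N)$ and $\Theta_{\spn Q}$ be its weighted averages over the genus and the spinor genus. For $n\ge0$ put
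$$
\nu_{p^k}(n):=p^{-2k}\,\#\{v\bmod p^k:\ Q(v)\equiv-n \bmod p^k\},\qquad \alpha_p(n):=\lim_{k\to\infty}\nu_{p^k}(n).
$$
Fix a prime $\ell$ at which $Q$ is anisotropic. One exists by Hilbert reciprocity, and it divides $N$. For $t\in\Q^\times$ we write $\psi_t$ for the primitive character attached to $\Q(\sqrt t)$.

\begin{theorem}\label{thm:ternary}
For $g=\Theta_{\gen Q}$ we have $F_g|T(p^2)=(1+p^{-1})F_g$ for all $p\nmid N$. If $n\ge1$ and $Dn$ is not a rational square, then
$$
c^+(n)=-\frac{12}{\pi}\,\frac{h(d)\log\epsilon_d}{\sqrt{dD}}\prod_{p\mid Nn}\alpha_p(n)\frac{1-\psi_d(p)p^{-1}}{1-p^{-2}},
$$
where $d$, $h(d)$ and $\epsilon_d>1$ are the discriminant, class number and fundamental unit of $\Q(\sqrt{Dn})$. If $Dn$ is a nonzero square, then
$$
c^+(n)=-\frac{6}{\pi}\,\frac{\log\ell}{\sqrt D}\cdot\frac{\sum_{k\ge0}\nu_{\ell^k}(n)}{1+\ell^{-1}}\prod_{p\mid N,\ p\ne\ell}\frac{\alpha_p(n)}{1+p^{-1}}.
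$$
The last formula also holds for $n=0$, with $6$ replaced by $3$.
\end{theorem}

\begin{remark}
For $g=\Theta^3$ we get $c^+(0)=-\frac8\pi\log2$ and $c^+(4^kw^2)=-\frac1\pi(16-6\cdot2^{-k})\log2$ for odd $w$. The lift in \cite{RW} is $F_g+\frac{2\log2}{\pi}\Theta$. (The value printed there at the index $4^kw^2$ needs a factor $2-2^{-k}$, as \cite[Theorem 3.1]{RW} also shows.)
\end{remark}

Our main result says that Theorem \ref{thm:lift} and the mock theta functions account for all lifts with these properties.

\begin{theorem}\label{thm:converse}
Let $g\in\cM(N)$, and let $F$ be any lift of $g$.
\begin{enumerate}
\item The form $F$ is of logarithmic type if and only if $g\in\cE(N)\oplus\cU(N)$.
\item Suppose that $F$ has a character and is an eigenform of $T(p^2)$ for one prime $p$ not dividing its level. Then $g\in\cE(N)$, and $F-F_g$ is a holomorphic modular form.
\end{enumerate}
\end{theorem}

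Schulze-Pillot \cite{SP} proved that the components of $\Theta_Q$ in $\cU(N)$ and $\cS(N)$ are $\Theta_{\spn Q}-\Theta_{\gen Q}$ and $\Theta_Q-\Theta_{\spn Q}$. By \cite{BEHH}, only finitely many classes of primitive $Q$ represent every integer represented by their spinor genus. This settles the prediction of \cite{RW} for ternary forms.

\begin{corollary}
The series $\Theta_Q$ has a lift of logarithmic type if and only if $\Theta_Q=\Theta_{\spn Q}$. This happens for only finitely many classes of primitive forms $Q$.
\end{corollary}

So the prediction holds for every genus, but fails for almost every individual form. For instance, it fails for Ramanujan's form $x_1^2+x_2^2+10x_3^2$, which does not represent $3$ although its spinor genus does.

We construct $F_g$ in Section \ref{sec:poincare} and prove Theorems \ref{thm:lift} and \ref{thm:ternary} in Section \ref{sec:L}. Section \ref{sec:trans} contains a transcendence theorem for differentials on algebraic curves. In Section \ref{sec:converse} we apply it to Heegner divisors and prove Theorem \ref{thm:converse}. Section \ref{sec:other} discusses earlier work.

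\section{A Maass--Poincar\'e series for $F_g$}\label{sec:poincare}

Let $j(\gamma,\tau):=\Theta(\gamma\tau)/\Theta(\tau)$ and $k\in\{\frac12,\frac32\}$. A function $h$ on the upper half-plane has weight $k$ and level $N$ if $h(\gamma\tau)=j(\gamma,\tau)^{2k}h(\tau)$ for $\gamma\in\Gamma_1(N)$. It has character $\omega$ if this holds with an extra factor $\omega(d)$ for all $\gamma=\left(\begin{smallmatrix}*&*\\ *&d\end{smallmatrix}\right)\in\Gamma_0(N)$. The antilinear operator $\xi_kh:=2iy^k\,\ol{\partial h/\partial\bar\tau}$ intertwines the slash operators of weights $k$ and $2-k$, and it conjugates the character. A \emph{harmonic weak Maass form} of weight $1/2$ is a smooth function $F$ of that weight and of some level, with $\xi_{3/2}\xi_{1/2}F=0$ and at most linear exponential growth at the cusps.

We use the following consequence of Stokes' theorem (compare \cite[Section 3]{BF}). If $h$ is smooth of weight $k$ and $f$ is holomorphic of weight $2-k$, then the Petersson product satisfies
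\begin{equation}\label{eq:stokes}
\langle f,\xi_kh\rangle=0\qquad\text{whenever the weight $2$ form $fh$ tends to $0$ at every cusp.}
\end{equation}

Let $g\in\cE(N)$. For $x\in\Q$ put $z_x:=-i(\tau-x)$, and define
\begin{align*}
E(\tau;s)&:=y^{\frac s2}\Big(b(0)+\sum_{x\in\Q}\frac{a(x)}{\den(x)^s}(2z_x)^{-\frac32}|z_x|^{-s}\Big),\\
F(\tau;s)&:=y^{\frac{1+s}2}\Big(2\ol{b(0)}-\sum_{x\in\Q}\frac{\ol{a(x)}}{\den(x)^s}(2z_x)^{-\frac12}|z_x|^{-1-s}\Big).
\end{align*}
Suppose that $\gamma\in\mathrm{SL}_2(\Z)$ has bottom row $(c,d)$ with $c>0$, and that $x=-d/c$. The constant term of $g$ at this cusp is $b_\gamma:=(c/2)^{3/2}e^{3\pi i/4}a(x)$, and the terms of the two series indexed by $x$ are
$$
b_\gamma(c\tau+d)^{-\frac32}(\operatorname{Im}\gamma\tau)^{\frac s2}
\qquad\text{and}\qquad
2\ol{b_\gamma}(c\tau+d)^{-\frac12}(\operatorname{Im}\gamma\tau)^{\frac{1+s}2}.
$$
Thus $E$ and $F$ are linear combinations of the usual real-analytic Eisenstein series of level $N$ and weights $3/2$ and $1/2$. They converge for $\operatorname{Re}s>\frac12$, and $F$ has character $\ol\omega$ if $g$ has character $\omega$. For real $s$, termwise differentiation gives
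\begin{equation}\label{eq:xi}
\xi_{\frac12}F(\tau;s)=(1+s)E(\tau;s),\qquad \xi_{\frac32}E(\tau;s)=\frac s4F(\tau;s).
\end{equation}

By the general theory \cite{Roe}, these series and their Fourier expansions continue meromorphically in $s$. The pole of $F(\tau;s)$ at $s=0$, which corresponds to the spectral parameter $3/4$, is at most simple. At each cusp, $F(\tau;s)$ has the form $2\ol{b_\gamma}\,y^{(1+s)/2}+\phi_\gamma(s)y^{-s/2}$ up to exponentially decaying terms.

\begin{theorem}\label{thm:series}
The series $F(\tau;s)$ is regular at $s=0$, and $F_g(\tau):=F(\tau;0)$ is a lift of $g$ of polynomial growth. Every $Z(n,s)$ is regular at $s=0$, and
\begin{equation}\label{eq:coeffs}
c^+(n)=-\pi\ol{Z(-n,0)}\quad(n\ge0),\qquad b(n)=2\pi\sqrt n\,Z(n,0)\quad(n\ge1).
\end{equation}
\end{theorem}

\begin{proof}
Let $R$ be the residue of $F(\tau;s)$ at $s=0$. It is harmonic by \eqref{eq:xi}, and at each cusp it is a constant plus decaying terms. Hence $\xi_{1/2}R$ is a cusp form. It vanishes by \eqref{eq:stokes} with $h=R$ and $f=\xi_{1/2}R$. So $R$ is a holomorphic modular form.

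Now \eqref{eq:xi} shows that $E(\tau;s)$ is regular at $s=0$, and that $h:=E(\cdot\,;0)-g$ satisfies $\xi_{3/2}h=R/4$. The shape of the constant terms gives $h=O(y^{-1/2})$ at each cusp. Therefore \eqref{eq:stokes} with $f=R$ gives $R=0$. It follows that $F_g$ is well defined and harmonic, that $\xi_{1/2}F_g=E(\cdot\,;0)$, and that $h$ is a cusp form. As $F_g$ has polynomial growth, \eqref{eq:stokes} shows that $E(\cdot\,;0)$ is orthogonal to the cusp forms. So is $g$, and hence $h=0$.

For real $s$, Poisson summation shows that the sum over $x$ contributes to the $n$th Fourier coefficient of $F(\tau;s)$ the term
$$
-2^{-\frac12}y^{\frac{1+s}2}\,\ol{Z(-n,s)}\int_\R(y-it)^{-1-\frac s2}(y+it)^{-\frac12-\frac s2}e(-nt)\,dt .
$$
The integral is holomorphic for $\operatorname{Re}s>-\frac12$. For $s=0$ and $n\ge0$ we close the contour in the lower half-plane. The only singularity there is the simple pole at $t=-iy$, so the integral equals $2\pi(2y)^{-1/2}e^{-2\pi ny}$. This gives the regularity of $Z(-n,s)$ and the first formula. For $n\ge1$, the same argument applies to $E(\tau;s)$ and $Z(n,s)$, since $\int_\R(2(y-it))^{-3/2}e(-nt)\,dt=2\pi\sqrt n\,e^{-2\pi ny}$.
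\end{proof}

\section{Evaluation in terms of $L$-series}\label{sec:L}

\subsection{Computation of $Z(n,s)$}
The form $F_g$ does not depend on the choice of level. In this subsection and the next we replace $N$ by $4N$, so that $16\mid N$.

For $x$ of denominator $c$, let $S(x):=c^{-1}\sum_{v\bmod c}e(xv^2)$. Put $S^*(x):=S(x)$ if $c\not\equiv2\pmod4$, and $S^*(x):=S(4x)/2$ otherwise. Then $S^*(x)$ is the limit of $(2y)^{1/2}\Theta(x+iy)$, respectively of $(2y)^{1/2}\Theta(4x+4iy)$, and $0<|S^*(x)|\ll c^{-1/2}$. For coprime $u$ and $c$ we may therefore write
$$
a(u/c)=H(u,c)\,S^*(u/c)^3,
$$
where $H(u,c)$ is the value at the cusp $u/c$ of the modular function $g(\tau)/\Theta(\tau)^3$, respectively $g(\tau)/\Theta(4\tau)^3$. So $H$ depends only on $(u,c)$ modulo $N$, and $H(-u,-c)=H(u+c,c)=H(u,c)$. If $g$ has character $\omega$, then also
\begin{equation}\label{eq:Hchar}
H(t^{-1}u,tc)=\omega(t)H(u,c)\qquad\text{for }t\in(\Z/N\Z)^\times.
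\end{equation}
For an even character $\chi$ modulo $N$, and for $c\mid N^\infty$, define
$$
a_\chi(u/c):=\frac{S^*(u/c)^3}{\varphi(N)}\sum_{t\in(\Z/N\Z)^\times}\ol\chi(t)H(tu,tc),\qquad
A_\chi(n,s):=\sum_{x\in\Z[1/N]/\Z}\frac{a_\chi(x)e(-nx)}{\den(x)^s}.
$$
The last series converges absolutely for $\operatorname{Re}s>-\frac12$.

\begin{theorem}\label{thm:euler}
We have $Z(n,s)=\sum_\chi Z_\chi(n,s)$, summed over the even characters modulo $N$, where $Z_\chi(0,s)=A_\chi(0,s)L(1+2s,\chi^2)/L(2+2s,\chi^2)$ and, for $n\ne0$,
$$
Z_\chi(n,s)=A_\chi(n,s)\,\frac{L(1+s,\chi\psi_{-n})}{L(2+2s,\chi^2)}\sum_{d_1d_2\mid f}\frac{\mu(d_1)\chi\psi_{-n}(d_1)\,\chi(d_2)^2}{d_1^{1+s}\,d_2^{1+2s}}.
$$
Here $f$ is the largest integer prime to $N$ with $f^2\mid n$. For $n\neq0$, the sum $A_\chi(n,s)$ may be restricted to the finitely many $x$ with $\den(x)\mid Nn$.
\end{theorem}

\begin{proof}
Each element of $\Q/\Z$ is uniquely $x+x'$, where $x=u/c$ with $c\mid N^\infty$ and $x'=u'/c'$ with $(c',N)=1$. We have $S^*(x+x')=S^*(x)S(x')$ by the Chinese remainder theorem, and $H(uc'+u'c,cc')=H(uc',cc')$. Hence $a(x+x')=\sum_\chi a_\chi(x)\chi(c')S(x')^3$. This gives $Z=\sum_\chi Z_\chi$ with
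\begin{equation}\label{eq:product}
Z_\chi(n,s):=A_\chi(n,s)\prod_{p\nmid N}B_p\big(n,\chi(p)p^{-s}\big),
\end{equation}
where $B_p(n,X):=\sum_{k\ge0}t_k(n)X^k$ and $t_k(n):=\sum_{\den(x)=p^k}S(x)^3e(-nx)$, with $x$ running modulo $1$.

The evaluation of Gauss sums gives $t_0=1$ and $t_1(n)=\leg{-n}{p}p^{-1}$. It also shows that $t_2(n)$ is $0$, $-p^{-2}$ or $(p-1)p^{-2}$ according as $p\nmid n$, $p\,\|\,n$ or $p^2\mid n$, and that $t_{k+2}(n)=p^{-1}t_k(n/p^2)$ for $k\ge1$. Here and below, functions of $n$ vanish at nonintegers. Thus, for all $n\in\Z$,
\begin{equation}\label{eq:rec}
\Big(1-\leg{-n}{p}\frac Xp\Big)B_p(n,X)-\frac{X^2}{p}B_p(n/p^2,X)=1-\frac{X^2}{p^2}.
\end{equation}
So $B_p(0,X)=(1-X^2/p^2)/(1-X^2/p)$. If $n=p^{2k}n_0$ with $p^2\nmid n_0$, induction on $k$ gives
$$
B_p(n,X)=\frac{1-X^2/p^2}{1-\psi_{-n}(p)X/p}\Bigg(\sum_{i=0}^k\Big(\frac{X^2}p\Big)^i-\psi_{-n}(p)\frac Xp\sum_{i=0}^{k-1}\Big(\frac{X^2}p\Big)^i\Bigg).
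$$
The two formulas follow.

Finally, fix $c\mid N^\infty$. Since $8\mid N$, two units modulo $c$ that agree modulo $(c,N)$ differ by a square factor. Hence $a_\chi(u/c)$ depends only on $u$ modulo $(c,N)$, and the sum over $u$ vanishes unless $c/(c,N)$ divides $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift} (1)]
Let $W$ be the $\Qb$-span of the finitely many values of $H$. If $g$ has algebraic coefficients, then $W\subset\Qb$ by the $q$-expansion principle. For $n\ge1$ we have
$$
Z_\chi(-n,s)=P_\chi(s)\,\frac{L(1+s,\chi\psi_n)}{L(2+2s,\chi^2)},
$$
where $P_\chi$ is a Dirichlet polynomial with coefficients in $W$. Since $\chi^2$ is even, $L(2,\chi^2)\in\pi^2\Qb^\times$. If $\chi\psi_n$ is not principal, it follows that $Z_\chi(-n,0)\in\pi^{-2}W\cL$, where $W\cL$ denotes the span of the products. At most one $\chi$ makes $\chi\psi_n$ principal. For this $\chi$, the regularity of $Z(-n,s)$ forces $P_\chi(0)=0$, so that $Z_\chi(-n,0)\in\pi^{-2}\Qb\,P_\chi'(0)\subset\pi^{-2}W\cL$. Now apply \eqref{eq:coeffs}.
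\end{proof}

\subsection{The Hecke operators}
In weight $3/2$ with character $\omega$, and in weight $1/2$ with character $\ol\omega$, the operator $T(p^2)$ of \cite{Sh1} replaces $b(n)$ and $c^+(n)$ by
\begin{equation}\label{eq:hecke}
\begin{gathered}
b(p^2n)+\omega(p)\leg{-n}pb(n)+\omega(p)^2p\,b(n/p^2),\\
c^+(p^2n)+\ol\omega(p)\leg npp^{-1}c^+(n)+\ol\omega(p)^2p^{-1}c^+(n/p^2).
\end{gathered}
\end{equation}
Moreover $\xi_{1/2}(F|T(p^2))=p^{-1}(\xi_{1/2}F)|T(p^2)$.

\begin{proof}[Proof of Theorem \ref{thm:lift} (2)]
Let $p\nmid N$. From \eqref{eq:Hchar} we get $a_\chi(p^2x)=\chi\ol\omega(p)a_\chi(x)$, and so $A_\chi(p^2n,s)=\ol\chi\omega(p)A_\chi(n,s)$. The factors of \eqref{eq:product} at primes other than $p$ are unchanged by $n\mapsto p^2n$. Subtracting \eqref{eq:rec} for $n$ from \eqref{eq:rec} for $p^2n$, we obtain for all $n\in\Z$
\begin{multline}\label{eq:Zhecke}
Z_\chi(p^2n,s)+\frac{\omega(p)}{p^{1+s}}\leg{-n}pZ_\chi(n,s)+\frac{\omega(p)^2}{p^{1+2s}}Z_\chi(n/p^2,s)\\
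=\omega(p)\Big(\ol\chi(p)+\frac{\chi(p)}{p^{1+2s}}\Big)Z_\chi(n,s).
\end{multline}
For $n\ge1$ the character $\chi\psi_{-n}$ is odd, so $b_\chi(n):=2\pi\sqrt n\,Z_\chi(n,0)$ is finite, and $b(n)=\sum_\chi b_\chi(n)$. By \eqref{eq:Zhecke}, the sequence $b_\chi$ is an eigenvector of the first operator in \eqref{eq:hecke}, with eigenvalue
\begin{equation}\label{eq:eigen}
\lambda_\chi(p):=\omega(p)\big(p\ol\chi(p)+\chi(p)\big).
\end{equation}
Hence the Eisenstein space with character $\omega$, which is Hecke stable, has a basis of eigenforms. We may assume that $g$ is one of them.

Since $\lambda_\chi(p)$ determines $\chi(p)$, all but one of the sequences $b_\chi$ vanish. If $b_\chi=0$, then Theorem \ref{thm:euler} gives $A_\chi(n,0)=0$ for all $n\ge1$ with $f=1$. These $n$ are dense in $\prod_{p\mid N}\Z_p$, on which $A_\chi(\cdot,0)$ is an absolutely convergent Fourier series with coefficients $a_\chi(x)$. So $a_\chi=0$. Therefore $Z=Z_\chi$ for a single $\chi$. Now put $s=0$ in \eqref{eq:Zhecke}, replace $n$ by $-n$, and conjugate. We find that $F_g|T(p^2)$ and $p^{-1}\ol{\lambda_\chi(p)}F_g$ have the same holomorphic part. They also have the same shadow, so they are equal. As $g\mapsto F_g$ is antilinear, this is the claim.
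\end{proof}

\subsection{Ternary quadratic forms}

\begin{proof}[Proof of Theorem \ref{thm:ternary}]
Since $\Theta_Q-\Theta_{\gen Q}$ is a cusp form, we have $a(x)=D^{-1/2}S_Q(x)$, where $S_Q(x):=c^{-3}\sum_{v\bmod c}e(xQ(v))$ and $c=\den(x)$. For $p\nmid N$, the form $Q$ is equivalent over $\Z_p$ to $x_1^2+x_2^2+Dx_3^2$. Hence $S_Q(x)=\psi_D(c)S(x)^3$ when $(c,N)=1$. So only $\chi=\psi_D$ occurs in Theorem \ref{thm:euler}. As $\omega=\psi_D$, the eigenvalue \eqref{eq:eigen} is $p+1$, which proves the first assertion.

By orthogonality of characters, $\nu_{p^k}(n)=\sum_{\den(x)\mid p^k}S_Q(x)e(nx)$. Therefore
$$
Z(-n,s)=D^{-\frac12}\prod_p\alpha_p(n,s),\qquad \alpha_p(n,s):=(1-p^{-s})\sum_{k\ge0}\nu_{p^k}(n)p^{-ks}.
$$
Each factor extends holomorphically to $\operatorname{Re}s>-\frac12$, with $\alpha_p(n,0)=\alpha_p(n)$. For $p\nmid N$ it equals $B_p(-n,\psi_D(p)p^{-s})$. So for $n\ge1$,
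$$
Z(-n,s)=\frac{L(1+s,\psi_{Dn})}{\sqrt D\,\zeta(2+2s)}\prod_{p\mid Nn}\alpha_p(n,s)\frac{1-\psi_{Dn}(p)p^{-1-s}}{1-p^{-2-2s}}.
$$
If $Dn$ is not a square, we set $s=0$ and use $L(1,\psi_d)=2h(d)\log\epsilon_d/\sqrt d$.

If $Dn$ is a nonzero square, then $Q$ does not represent $-n$ over $\Q_\ell$, because it is anisotropic there. So $\nu_{\ell^k}(n)=0$ for large $k$, and $\zeta(1+s)\alpha_\ell(n,s)\to\log\ell\sum_k\nu_{\ell^k}(n)$ as $s\to0$. For $p\nmid N$, \eqref{eq:rec} gives $\alpha_p(n)=1+p^{-1}$. The second formula follows.

For $n=0$ the product runs over $p\mid N$, and $L(1+s,\psi_{Dn})$ and its Euler factors are replaced by $\zeta(1+2s)$ and its Euler factors. This halves the residue. The sum $\sum_k\nu_{\ell^k}(0)$ converges, since anisotropy gives $\nu_{\ell^k}(0)\ll\ell^{-k/2}$.
\end{proof}

\section{Differentials of the third kind and logarithms}\label{sec:trans}

In this section, algebraic groups are commutative, connected and defined over $\Qb$. We regard $\Lie\cG$ as a complex vector space with a $\Qb$-structure, and we put $\Log\cG:=\exp^{-1}(\cG(\Qb))$. This is a $\Q$-vector space. We need two results from transcendence theory.

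\smallskip
\noindent\textbf{(T1)} (A weak form of Waldschmidt's theorem \cite[Theorem 4.1]{Wal}.) Let $V\subset\Lie\cG$ be a complex hyperplane, $V_0\subset V$ a subspace defined over $\Qb$, and $\cY\subset V\cap\Log\cG$ a finitely generated group. There is an algebraic subgroup $\cG'$ such that $V_0+\Lie\cG'$ has codimension $\delta>0$ in $\Lie\cG$, and the image of $\exp\cY$ in $\cG/\cG'$ has rank at most $2\delta\dim\cG$.

\smallskip
\noindent\textbf{(T2)} (W\"ustholz \cite{Wu}; see \cite[Chapter 6]{HW}.) If $v\in\Log\cG$ lies in a subspace $V\subset\Lie\cG$ defined over $\Qb$, then there is an algebraic subgroup $\cG'$ with $v\in\Lie\cG'\subset V$.

\subsection{Relations with transcendental coefficients}
The following lemma lets us remove the constants $w_j$. For $P=\cL$ it is due to Roy \cite{Roy}, and we adapt his argument.

\begin{lemma}\label{lem:roy}
Let $\cG_0$ have dimension $e$. Let $P\subset\C$ be the $\Qb$-span of the coordinates of all elements of $\Log\cG_0$, taken in a basis defined over $\Qb$. If $w_1,\dots,w_r\in\C$ are linearly independent over $\Qb$, then the space
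$$
K:=\Big\{(p_1,\dots,p_r)\in P^r:\ \sum w_jp_j=0\Big\}
$$
has finite dimension over $\Qb$, bounded in terms of $r$ and $e$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r\le1$ being trivial. Let $z_1,\dots,z_l\in K$ be linearly independent over $\Qb$. There is a number field $k$, of degree $n$ say, such that each $z_i$ is a finite sum of vectors $Au$ with $A\in\mathrm{Mat}_{r\times e}(k)$ and $u\in\Log\cG_0$. Choose a $\Q$-basis $A_1,\dots,A_m$ of $\mathrm{Mat}_{r\times e}(k)$. The group $\cG:=\cG_0^m$ has dimension $d=re^2n$. The map
$$
\Pi:\Lie\cG\to\C^r,\qquad(u_1,\dots,u_m)\mapsto\sum A_iu_i,
$$
is surjective and defined over $\Qb$, and $\Pi(\Log\cG)$ contains $\mathcal Z:=kz_1+\dots+kz_l$. Choose a group $\cY\subset\Log\cG$ that $\Pi$ maps isomorphically onto a full lattice of the $\Q$-space $\mathcal Z$.

Apply (T1) with $V_0=\ker\Pi$ and with $V$ the preimage of the hyperplane $\sum w_jx_j=0$. Then $\delta\le r$, and $U:=\Pi(\Lie\cG')$ is a proper subspace of $\C^r$ defined over $\Qb$. The kernel of the exponential map of $\cG/\cG'$ has rank at most $2d$. Hence $\cY/(\cY\cap\Lie\cG')$ has rank at most $2d(r+1)$, and the same bound holds for $\dim_\Q\mathcal Z/(\mathcal Z\cap U)$. Dividing by $n$, we get
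$$
\dim_{\Qb}(K\cap U)\ge\dim_k(\mathcal Z\cap U)\ge l-2r(r+1)e^2 .
$$
A basis of $U$ defined over $\Qb$ identifies $P^r\cap U$ with $P^{\dim U}$, and the values of $\sum w_jx_j$ on this basis are linearly independent over $\Qb$. So the left side is bounded by induction, and this bounds $l$.
\end{proof}

\subsection{Canonical differentials}
Let $X$ be a smooth, projective, geometrically connected curve over $\Q$ with Jacobian $J$. Let $\Omega$ be its space of regular differentials over $\Qb$, and put $\Omega_\C:=\Omega\otimes_{\Qb}\C$ and $\K:=\Qb\cap\R$. By a \emph{divisor} we mean a $\K$-linear combination $Y$ of points of $X(\Qb)$ that has degree zero. Its \emph{canonical differential} $\eta_Y$ is the unique differential with simple poles and residue divisor $Y$ whose periods are purely imaginary. There is also a differential $\eta^0_Y$ defined over $\Qb$ with simple poles and the same residues. We put
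$$
\hol(Y):=\eta_Y-\eta_Y^0\in\Omega_\C/\Omega .
$$
This is $\K$-linear in $Y$. It depends only on the class of $Y$ in $J(\Qb)\otimes\K$, since $df/f$ is canonical for every nonzero rational function $f$.

\begin{theorem}\label{thm:trans}
Let $W\subset\C$ be a finite-dimensional $\Qb$-space containing $1$. The classes of the divisors $Y$ with $\hol(Y)\in(\Omega\otimes W\cL)/\Omega$ form a finite-dimensional subspace of $J(\Qb)\otimes\K$.
\end{theorem}

\begin{proof}
We first express $\hol(Y)$ through logarithms. Let $J^\natural$ be the universal vector extension of $J$ (see \cite{MM} and \cite[Section 5]{Bo}). It is an extension of $J$ by the vector group of regular differentials, and it is defined over $\Q$. Its points over $\Qb$ or $\C$ are the differentials over that field with simple poles and integer residues, modulo those of the form $df/f$. Put $\mathcal H:=H^1(X(\C),\C)=\Omega_\C\oplus\ol{\Omega_\C}$ and $\Lambda:=H^1(X(\C),2\pi i\Z)$. The monodromy map $\eta\mapsto\exp\oint\eta$ is an isomorphism of complex Lie groups $J^\natural(\C)\cong\mathcal H/\Lambda$. Thus $\Lie J^\natural=\mathcal H$ and $\Lie J=\mathcal H/\Omega_\C$.

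The space $\mathcal H$ has two conjugations. The first, $u\mapsto\bar u$, fixes $H^1(X(\C),\R)$. The second, $u\mapsto u^c$, comes from the $\Q$-structure of $J^\natural$, and it preserves $\Omega_\C$ and $\Log J^\natural$. We can write $\bar u=\iota(u^c)$, where $\iota$ is $\C$-linear and $\iota(\Omega_\C)=\ol{\Omega_\C}$. Let $\pr:\mathcal H\to\Omega_\C$ be the projection along $\ol{\Omega_\C}$, and define the $\C$-linear map
$$
\phi:\mathcal H^2\to\Omega_\C,\qquad\phi(u,u'):=-\pr(u+\iota u').
$$
Suppose that $Y$ has integer coefficients, and let $u\in\Log J^\natural$ be a logarithm of the class of $\eta_Y^0$. The periods of $\eta^0_Y$ and of $u$ have the same real parts. Hence $\vartheta:=\eta_Y-\eta^0_Y$ satisfies $u+\bar u+\vartheta+\bar\vartheta=0$, which means that $\vartheta=\phi(u,u^c)$. So for any divisor $Y$, the class $\hol(Y)$ is represented by $\phi(\mathbf u)$, where $\mathbf u$ is the corresponding $\K$-linear combination of such pairs $(u,u^c)$.

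Enlarge $W$ so that it contains the matrix entries of $\phi$ in bases defined over $\Qb$, and choose a basis $w_1=1,w_2,\dots,w_r$ of $W$. Then $\phi=\sum w_j\phi_j$ with unique maps $\phi_j$ defined over $\Qb$. Since $\phi(v,v')=-v$ on $\Omega^2$, we have
\begin{equation}\label{eq:phi1}
\phi_1(v,v')=-v\qquad\text{for }v,v'\in\Omega_\C .
\end{equation}

Suppose now that $Y_1,Y_2,\dots$ satisfy the condition of the theorem and have linearly independent classes. Then $\phi(\mathbf u_k)=\sum_jw_j\lambda_{kj}$ with $\lambda_{kj}\in\Omega\otimes\cL$, and so $\sum_jw_j(\phi_j(\mathbf u_k)-\lambda_{kj})=0$. Apply Lemma \ref{lem:roy} with $\cG_0=J^\natural\times\mathbb G_m\times\mathbb G_a$ to each coordinate. It shows that the vectors $\phi_1(\mathbf u_k)-\lambda_{k1}$ lie in a space of finite dimension over $\Qb$, hence over $\K$. So some nontrivial $\K$-linear combination $\mathbf u$ of the $\mathbf u_k$ has $\phi_1(\mathbf u)\in\Omega\otimes\cL$. The same combination $Y$ of the $Y_k$ has nonzero class.

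Choose a $\Z$-basis $\beta_1,\dots,\beta_m$ of the subgroup of $\K$ generated by the coefficients that occur. Then $Y=\sum\beta_iY_i'$ and $\mathbf u=\sum\beta_i(u_i,u_i^c)$, where $Y'_i$ is integral and $u_i\in\Log J^\natural$ lies over its class. Write $\phi_1(\mathbf u)=\vartheta_0+\sum_{j=1}^tl_j\vartheta_j$, with $\vartheta_j\in\Omega$ and $e^{l_j}\in\Qb$. In the Lie algebra of $\cG:=(J^\natural)^{2m}\times\mathbb G_m^t\times\mathbb G_a$, consider the subspace $V$ given by
$$
\sum_{i=1}^m\beta_i\phi_1(v_i,v_i')=x_0\vartheta_0+\sum_{j=1}^tx_j\vartheta_j .
$$
It is defined over $\Qb$, and it contains the element of $\Log\cG$ with $(v_i,v_i')=(u_i,u_i^c)$, $x_j=l_j$ and $x_0=1$. Let $\cG'$ be the subgroup provided by (T2).

An abelian variety and a torus have no nontrivial common quotient. So the image of $\cG'$ in $J^{2m}\times\mathbb G_m^t$ is a product $B\times T$. The kernel of $\cG'\to B\times T$ is a vector group, so the period lattice of $\cG'$ maps isomorphically onto that of $B\times T$. Consequently $\Lie\cG'$ contains $\Lambda_B\times\{0\}$, where $\Lambda_B\subset\Lambda^{2m}$ is the period lattice of $B$. Let $R\subset\mathcal H^{2m}$ be the complex span of $\Lambda_B$. Since $\Lie\cG'\subset V$, we have $\sum\beta_i\phi_1(v_i,v_i')=0$ on $R$.

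The space $R$ has dimension $2\dim B$, is stable under $v\mapsto\bar v$, and maps onto $\Lie B$ with kernel $R_1:=R\cap\Omega_\C^{2m}$. Hence $R=R_1\oplus\ol{R_1}$. By \eqref{eq:phi1} we have $\sum\beta_iv_i=0$ on $R_1$. The $\beta_i$ are real, so this also holds on $\ol{R_1}$, and therefore on $\Lambda_B$. They are linearly independent over $\Q$, so every coordinate $v_i$ vanishes on $\Lambda_B$. Thus $B$ projects to zero in the $m$ corresponding copies of $J$. These projections contain the classes of the $Y_i'$. So the class of $Y$ is zero, which is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:converse}}\label{sec:converse}

Two lifts of the same form differ by a weakly holomorphic form $f$. The coefficients of $f$ span a finite-dimensional $\Qb$-space. Indeed, multiplying $f$ by $\Theta$ and by a power of the discriminant function gives a holomorphic form of integral weight on some $\Gamma_1(N)$, and such spaces have rational bases. So if one lift of $g$ is of logarithmic type, then all are.

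Let $\cM^{\log}\subset\bigcup_N\cM(N)$ be the complex vector space of forms whose lifts are of logarithmic type. It contains $\cE(N)$ by Theorem \ref{thm:lift}. It contains $\cU(N)$, because each unary theta function has, up to a constant factor, a lift with rational coefficients $c^+(n)$ \cite{LS}.

By \eqref{eq:hecke}, $\cM^{\log}\cap\cM(N)$ is stable under $T(p^2)$ for $p\equiv1\pmod N$, since then $\omega(p)=1$ for all $\omega$. The space $\cM^{\log}$ is also stable under the operators
$$
g|U_t:=\sum_nb(tn)q^n,\qquad g|P_M:=\sum_{n\equiv1\ (M)}b(n)q^n .
$$
Indeed, if $F$ lifts $g$, then the forms $\sum_{k\bmod t}F(\frac{\tau+k}t)$ and $\sum_{k\bmod M}e(\frac kM)F(\tau+\frac kM)$ lift nonzero multiples of $g|U_t$ and $g|P_M$. The second form retains the coefficients $c^+(n)$ with $n\equiv-1\pmod M$.

\subsection{Reduction to one newform}
Let $G=\sum\lambda_G(n)q^n$ be a normalized newform of weight $2$ with trivial character. Let $\cS_G$ be the span of the cusp forms $h$ of weight $3/2$, of any level $N$ and character $\omega$, such that
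\begin{equation}\label{eq:SG}
h|T(p^2)=\omega\psi_{-1}(p)\lambda_G(p)\,h\qquad\text{for all }p\nmid N.
\end{equation}
The Shimura lift of an eigenform in $\cS(N)$ with character $\omega$ is a cusp form with character $\omega^2$ \cite{Sh1,Wp1}. Twisting it by $\ol\omega\psi_{-1}$, we see that $\cS(N)$ has a basis of forms that each satisfy \eqref{eq:SG} for some $G$. We write $b_h(n)$ for the coefficients of a form $h$.

\begin{lemma}\label{lem:reduce}
Suppose that $\cM^{\log}$ contains an element of $\cM(N)$ outside $\cE(N)\oplus\cU(N)$. Then there are a newform $G$, a form $h\in\cS_G$ and an integer $M\geq1$ such that $b_h(1)\ne0$ and $h|P_M\in\cM^{\log}$.
\end{lemma}

\begin{proof}
Subtracting an element of $\cE(N)\oplus\cU(N)$, we obtain a nonzero $g\in\cS(N)\cap\cM^{\log}$. After applying some $U_t$ and enlarging $N$, we may assume that $b_g(1)\ne0$. Write $g=\sum_Gg_G$, a finite sum in which $g_G$ is a sum of level $N$ forms satisfying \eqref{eq:SG}.

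Define multiplicative functions $\mu_G$ by $\sum\mu_G(m)m^{-s}=L(G,s)/\zeta(s)$. If $h$ satisfies \eqref{eq:SG}, $(m,N)=1$ and $n\equiv1\pmod m$, then \eqref{eq:hecke} gives $b_h(m^2n)=\omega\psi_{-1}(m)\mu_G(m)b_h(n)$. Therefore
\begin{equation}\label{eq:separate}
g|U_{m^2}|P_M=\sum_G\mu_G(m)\,g_G|P_M\qquad\text{if }m\equiv1\pmod N\text{ and }m\mid M.
\end{equation}

We claim that the $\mu_G$ are linearly independent on the set of $m\equiv1\pmod N$. It suffices to show that the functions $\chi\mu_G$, with $\chi$ running over the characters modulo $N$, are linearly independent. The Euler factor of $\chi\mu_G$ at $p\nmid N$ is
$$
\frac{1-\chi(p)X}{1-\chi(p)\lambda_G(p)X+\chi(p)^2pX^2}.
$$
As $|\lambda_G(p)|\le2\sqrt p$, this fraction is in lowest terms, so it determines $\chi(p)$ and $\lambda_G(p)$. By Dirichlet's theorem and strong multiplicity one, any two of our functions therefore differ at powers of infinitely many primes. Suppose that $\sum x_if_i(m)=0$ is a shortest nontrivial relation among them that holds for all $m$ prime to some integer $N'$. It has at least two terms, since $f_i(1)=1$. Choose $p\nmid N'$ and $k$ with $f_1(p^k)\ne f_2(p^k)$. Then $\sum x_i(f_i(p^k)-f_1(p^k))f_i(m)=0$ for all $m$ prime to $pN'$. This relation is shorter and nontrivial, a contradiction.

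By the claim, finitely many of the equations \eqref{eq:separate}, with a common $M$, can be solved for the forms $g_G|P_M$. So these forms lie in $\cM^{\log}$. At least one $g_G$ has nonzero first coefficient.
\end{proof}

The next lemma allows us to exchange $h$ for a more convenient element of $\cS_G$.

\begin{lemma}\label{lem:germ}
Let $h,h'\in\cS_G$ with $b_h(1)\ne0$. Then $L(G,1)\ne0$, and for all sufficiently divisible $M$ we have $b_h(1)\,h'|P_M=b_{h'}(1)\,h|P_M$.
\end{lemma}

\begin{proof}
We use Waldspurger's theory \cite{Wp1,Wp2}; see also \cite[Sections 2--4]{BM}. Let $\Psi$ be the standard character of $\mathbb A/\Q$, so that $b_h(n)$ is a Whittaker coefficient for the character $x\mapsto\Psi(nx)$. By \eqref{eq:SG}, the elements of $\cS_G$ lie in the sum of the irreducible cuspidal representations $\sigma$ of the metaplectic cover of $\mathrm{SL}_2(\mathbb A)$ that correspond to $G$ with respect to $\Psi$ and are holomorphic of weight $3/2$ at infinity. The following facts are known. These representations occur with multiplicity one. At each prime $p$, exactly one of the possible components $\sigma_p$ has a $\Psi_p$-Whittaker functional, and that functional is unique up to scalars. If some $\sigma$ has a nonzero global $\Psi$-coefficient, then $L(G,1)\ne0$.

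The last fact gives the first assertion. By the other two, at most one $\sigma$, say $\sigma^0$, has a $\Psi_p$-Whittaker functional at every $p$. If $\sigma_p$ has none, then the $n$th coefficient vanishes on $\sigma$ whenever $n$ is a square in $\Q_p$, and in particular for $n\equiv1\pmod{8p}$. So we may replace $h$ and $h'$ by their components in $\sigma^0$.

Choose a finite set $\Sigma\ni2$ of primes outside which $h$ and $h'$ are spherical. The lowest weight vectors of $\sigma^0$ that are spherical outside $\Sigma$ form a copy of $\bigotimes_{p\in\Sigma}\sigma_p^0$. Let $l$ be a nonzero $\Psi$-Whittaker functional on it. If $M$ is sufficiently divisible and $n\equiv1\pmod M$, then $n=t^2$ with $t\in\prod_{p\in\Sigma}\Z_p^\times$ so close to $1$ that $\diag(t,t^{-1})$ fixes $h$ and $h'$. By uniqueness, the $n$th coefficient is a multiple $C(n)$ of the functional $l\circ\diag(t,t^{-1})$. Hence $b_h(n)=C(n)l(h)$ and $b_{h'}(n)=C(n)l(h')$ for all such $n$, including $n=1$.
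\end{proof}

\subsection{Heegner divisors}
Let $G$ have level $N_G$, and suppose that $L(G,1)\ne0$. We recall the results of Bruinier and Ono \cite[Sections 5 and 7]{BO} in this case. By the theory of skew-holomorphic Jacobi forms \cite{SZ,Sk}, there is a cusp form $\mathbf g=(g_r)_{r\bmod2N_G}$ of weight $3/2$ for the Weil representation of the lattice $(\Z,N_Gx^2)$, with
$$
g_r=\sum_{\Delta\equiv r^2\ (4N_G)}b(\Delta,r)q^{\Delta/4N_G},
$$
whose coefficients lie in the totally real coefficient field of $G$ and satisfy
\begin{equation}\label{eq:jacobi}
b(p^2\Delta,pr)+\leg\Delta pb(\Delta,r)+p\,b(\Delta/p^2,r/p)=\lambda_G(p)b(\Delta,r)\qquad(p\nmid 2N_G).
\end{equation}
Moreover $b(1,1)^2$ is a nonzero multiple of $L(G,1)$; see \cite{GKZ,Sk} and the proof of \cite[Theorem 7.8]{BO}. By \cite[Lemma 7.3]{BO}, the form $\mathbf g/\|\mathbf g\|^2$ has a vector-valued lift whose principal part has coefficients in the same field. We write the holomorphic part of its $r$th component as $\sum_\Delta c(\Delta,r)q^{-\Delta/4N_G}$. On taking real parts of all coefficients, we may assume that the $c(\Delta,r)$ are real.

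To each negative fundamental discriminant $\Delta\equiv r^2\pmod{4N_G}$ prime to $2N_G$, Bruinier and Ono attach a divisor $Y_{\Delta,r}$ on $X=X_0(N_G)$, in the sense of Section \ref{sec:trans}, with the following properties.
\begin{enumerate}
\item[(a)] The group $\mathrm{Gal}(\Qb/\Q)$ acts on $Y_{\Delta,r}$ through $\psi_\Delta$ \cite[Lemma 5.1]{BO}.
\item[(b)] The class of $Y_{\Delta,r}$ is $G$-isotypical, and it is nonzero if $L'(G\otimes\psi_\Delta,1)\ne0$ \cite[Theorems 7.5 and 7.8]{BO}. This rests on the Gross--Zagier formula.
\item[(c)] By \cite[Section 5]{BO}, the canonical differential of $Y_{\Delta,r}$ is
$$
\pm\sqrt\Delta\sum_{m\ge1}\sum_{d\mid m}\psi_\Delta(m/d)\,d\,c(\Delta d^2,rd)\,q^m\frac{dq}q .
$$
\end{enumerate}
Hecke correspondences preserve canonical differentials, and also differentials defined over $\Qb$. So the map $\hol$ is Hecke equivariant, and by (b) the class $\hol(Y_{\Delta,r})$ is represented by a multiple of $G\,dq/q$. Differentials over $\Qb$ have algebraic $q$-expansions. Comparing first coefficients in (c), we get
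\begin{equation}\label{eq:hol}
\hol(Y_{\Delta,r})=\pm\sqrt\Delta\;c(\Delta,r)\,G\,\frac{dq}q .
\end{equation}
Comparing the other coefficients and applying M\"obius inversion, we get
\begin{equation}\label{eq:squares}
m\,c(\Delta m^2,rm)\equiv c(\Delta,r)\sum_{d\mid m}\mu(d)\psi_\Delta(d)\lambda_G(m/d)\pmod{\Qb}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:converse} (1)]
We have seen that $\cE(N)\oplus\cU(N)\subset\cM^{\log}$. Suppose that $\cM^{\log}$ contains another element of $\cM(N)$, and take $G$ and $h$ from Lemma \ref{lem:reduce}. Then $L(G,1)\ne0$ by Lemma \ref{lem:germ}, so the discussion above applies.

Let $\chi$ be a character modulo $2N_G$. Since $g_{-r}=-g_r$, the form $\sum_r\chi(r)g_r(4N_G\tau)$ vanishes unless $\chi$ is odd. In that case it transforms on $\Gamma_0(16N_G^2)$ like $\sum_m\chi(m)mq^{m^2}$, that is, with character $\chi\psi_{-1}$. By \eqref{eq:jacobi} it satisfies \eqref{eq:SG}. Averaging over $\chi$, we see that $h'(\tau):=g_1(4N_G\tau)$ lies in $\cS_G$. By Lemma \ref{lem:germ}, $h'|P_M\in\cM^{\log}$ for some multiple $M$ of $4N_G$. Hence there is a finite-dimensional $\Qb$-space $W\ni1$ with
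\begin{equation}\label{eq:inWL}
c(\Delta',1)\in W\cL\qquad\text{for all }\Delta'\equiv1\pmod M .
\end{equation}

The functional equation of $L(G,s)$ has sign $+1$. By Bump, Friedberg and Hoffstein \cite{BFH}, there are therefore infinitely many negative fundamental discriminants $\Delta$ such that $L'(G\otimes\psi_\Delta,1)\ne0$ and every prime dividing $M$ splits in $\Q(\sqrt\Delta)$. For each of them choose $r$, prime to $M$, with $\Delta\equiv r^2\pmod M$.

We claim that $c(\Delta,r)\in W\cL$. By \eqref{eq:inWL}, it suffices to find $m$ with $rm\equiv1\pmod M$ for which the sum in \eqref{eq:squares} is nonzero. Choose a prime $p\nmid\Delta$ with $rp\equiv1\pmod M$. If $\lambda_G(p)\ne\psi_\Delta(p)$, take $m=p$. Otherwise $\lambda_G(p)=\pm1$, and we take $m=p^k$ with $k=1+\varphi(M)$. The sum is then
$$
\lambda_G(p^k)-\lambda_G(p)\lambda_G(p^{k-1})=-p\lambda_G(p^{k-2}),
$$
which is nonzero because $\lambda_G(p^{k-2})\equiv\pm1\pmod p$. This proves the claim.

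By \eqref{eq:hol} and Theorem \ref{thm:trans}, the classes of these infinitely many divisors $Y_{\Delta,r}$ span a finite-dimensional space. But by (a) and (b) they are nonzero eigenvectors for distinct characters of $\mathrm{Gal}(\Qb/\Q)$, so they are linearly independent. This contradiction completes the proof.
\end{proof}

\subsection{Hecke eigenforms}

\begin{proof}[Proof of Theorem \ref{thm:converse} (2)]
Suppose that some $F|\gamma$ with $\gamma\in\mathrm{SL}_2(\Z)$ grows exponentially. Let $e^{2\pi\kappa y}$ be the largest rate of growth that occurs, up to powers of $y$, and suppose that it occurs for $\gamma_0$. For each $\gamma$, the function $F|T(p^2)|\gamma$ is a combination, with nonzero coefficients, of functions $F|\gamma_\beta|\beta$. Here $\gamma_\beta\in\mathrm{SL}_2(\Z)$, and $\beta$ runs over the primitive integral matrices of determinant $p^2$ in Hermite normal form. As $p$ is prime to the level, we can choose $\gamma$ so that $\gamma_\beta=\gamma_0$ for $\beta=\diag(p^2,1)$. That term grows at the rate $e^{2\pi p^2\kappa y}$. The other terms, and $F|\gamma$ itself, grow at most at the rate $e^{2\pi\kappa y}$. This is impossible for an eigenform.

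So $F$ has polynomial growth at every cusp. By \eqref{eq:stokes}, its shadow $g$ lies in $\cE(N)$. The difference $F-F_g$ is holomorphic and has polynomial growth, so it is a modular form.
\end{proof}

\section{Comparison with earlier work}\label{sec:other}

The idea of obtaining a lift by continuing a weight $1/2$ series is taken from \cite{RW} and from Duke, Imamo\=glu and T\'oth \cite{DIT}. The closest predecessor of Theorem \ref{thm:lift} is \cite{BSS}. Related lifts were constructed by Wagner \cite{Wag} for the Cohen--Eisenstein series, by Herrero and von Pippich \cite{HP} in integral weight, and by Beckwith and Mono \cite{BeM}, whose forms are sesquiharmonic of level $4N$ with $N$ odd and squarefree. The tools of Sections \ref{sec:poincare} and \ref{sec:L} are classical. See \cite{Ba} for the singular series of three squares, and \cite{Sh2} for the Euler products and the description of $\cE(N)$ by analytically continued Eisenstein series. The term $\log\ell$ in Theorem \ref{thm:ternary} comes from a vanishing local factor, as in the work of Kudla, Rapoport and Yang \cite{KRY}.

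For shadows that are newforms for the Weil representation, Bruinier and Ono \cite{BO} used theorems of Waldschmidt and Scholl to show that $c(\Delta,r)$ is transcendental exactly when $L'(G\otimes\psi_\Delta,1)\ne0$. Bruinier \cite{Br} then wrote $c(\Delta,r)$ as a quotient of two periods. Relations \eqref{eq:hol} and \eqref{eq:squares} go back to these papers. Transcendence alone does not separate cuspidal shadows from Eisenstein series, since the numbers $h(d)\log\epsilon_d/\pi$ are transcendental too. The separation comes from Theorem \ref{thm:trans}, which uses infinitely many Heegner divisors at once. For this reason our proof does not exhibit any particular coefficient outside $w_1\cL+\dots+w_r\cL$. It also leaves open the case of shadows with poles at the cusps, where the coefficients include the cycle integrals of the $j$-function studied in \cite{DIT}.

\end{document}
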